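\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cid}{\stackrel{d}{\rightarrow}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Log determinant of correlation matrices: a short proof]
{Log determinant of heavy-tailed correlation matrices: a short proof}
\author{Claude}
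\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the logarithmic law of Heiny and Parolya. Let $\bfR$ be the sample correlation matrix of a $p\times n$ array of independent copies of a non-degenerate symmetric random variable $X$, and let $p/n\to\gamma\in(0,1)$. We show that
\begin{equation*}
\frac{\log\det\bfR-(p-n+\frac12)\log(1-p/n)+p-p/n}{\sqrt{-2\log(1-p/n)-2p/n}}\cid N(0,1)
\end{equation*}
whenever $x^3\,\P(|X|>x)\to0$, which covers all regularly varying tails of index $\alpha\in(3,4)$. The diagonal entries of the projections in the method of perpendiculars are controlled by deleting one row of the data matrix, and the characteristic function of $\log\det\bfR$ is then computed one row at a time. The proof needs no resolvents, no eigenvalue or invertibility estimates and no martingale limit theorem. The tail of $X$ enters through an upper bound on a single moment.
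\end{abstract}

\keywords{sample correlation matrix, logarithmic determinant, heavy tails, method of perpendiculars, Efron--Stein inequality}
\subjclass[2020]{Primary 60B20; Secondary 60F05}

\maketitle

\section{Introduction}

A Gaussian Gram determinant is a product of independent chi-square variables, so its logarithm is asymptotically normal; see Goodman \cite{goodman} for the complex case. For general independent entries, Girko \cite{girko} approached this \emph{logarithmic law} by the method of perpendiculars, which expresses the determinant through the distances from each row to the span of the preceding ones. Complete proofs for square matrices were given by Nguyen and Vu \cite{NV} under sub-exponential tails and by Bao, Pan and Zhou \cite{BPZ} under bounded fourth moments. Wang, Han and Pan \cite{WHP} treated sample covariance matrices near singularity.

The sample correlation matrix $\bfR$ of a $p\times n$ data matrix $\X$ is the Gram matrix of the rows of $\X$, each scaled to unit length. For normal data, $\det\bfR$ is the likelihood ratio statistic for independence, and its high-dimensional limit law can be read off from exact moment formulas, as in Jiang and Yang \cite{JY}. For independent and identically distributed (i.i.d.) entries with a finite fourth moment, a central limit theorem (CLT) for $\log\det\bfR$ follows from Gao, Han, Pan and Yang \cite{GHPY}; see also \cite{PHK}. Neither the centering nor the scaling in this CLT involves the fourth moment.

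Heiny and Parolya \cite{HP} showed that the same CLT holds for symmetric entries with a regularly varying tail of index $\alpha\in(3,4)$. They combine the method of perpendiculars with a martingale CLT. To verify its hypotheses, they derive an exact fourth moment formula for weighted sums of squared self-normalized variables, the asymptotics of the mixed moments of these variables, and a concentration bound for the diagonal entries of random projections. The last of these, \cite[Lemma B.2]{HP}, draws on \cite{AY} and uses regularized resolvents, the smallest eigenvalue of a sample covariance matrix and a truncation.

Two later papers on regularly varying entries remove the symmetry assumption. Li, Pan, Xie and Zhou \cite{LPXZ} show that $x^3\,\P(|X_{11}|>x)\to0$ is necessary and sufficient for the universal CLT for linear spectral statistics of $\bfR$, by means of local laws and Green function comparison. Li, Liu, Xie and Zhou \cite{LLXZ} prove the logarithmic law under the same tail condition and also allow $p/n\to1$. They extend the scheme of \cite{HP} by truncation and Gaussian replacement, and they handle the diagonal entries by resampling and resolvent estimates.

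Our aim is a short proof of the theorem of \cite{HP}. It works under the tail condition of \cite{LPXZ,LLXZ} and does not use regular variation. As in \cite{HP}, the entries are symmetric and $\lim p/n<1$; we do not reprove the extensions beyond that setting. Two observations account for the simplification.

First, we study the diagonal of the projection by deleting a \emph{row} of $\X$, whereas \cite{HP} deletes a column. Deleting a column brings in the inverse of a Gram matrix. Deleting a row changes the projection by $\bfu\bfu^\top$ for a vector $\bfu$ of length at most one. The Efron--Stein inequality then reduces the problem to a bound on $\E\sum_k u_k^4$, and Chebyshev's inequality is enough to handle the normalization of $\bfu$.

Second, we expand the function $x\mapsto x^{\ii t}$ in place of the logarithm. Since it is bounded and multiplicative, one recursion gives the asymptotic normality, the centering and the invertibility of $\bfR$ with probability tending to one. It also uses only the second moment of the diagonal part of each quadratic form, so the fourth moment formula of \cite{HP} is not needed.

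The individual tools are known. The splitting into diagonal and offdiagonal parts is taken from \cite{BPZ,HP}, and the second moment identities in Lemma~\ref{lem:second} are those of \cite[Lemma 4.6]{HP}; we rederive them. Variance bounds obtained by leaving out one vector are standard for resolvents of sums of independent rank-one matrices; see, e.g., \cite{EK,GLPP}. The recursion is modeled on the classical proof of the martingale CLT by characteristic functions \cite[Section 35]{billingsley}.

Section~\ref{sec:main} states the result. The bound for the diagonal entries is Theorem~\ref{thm:diag} in Section~\ref{sec:diag}, and Section~\ref{sec:proof} deduces the logarithmic law from it. The appendix proves two elementary inequalities used along the way.

\section{Main result}\label{sec:main}

Let $\X=(X_{ij})_{1\le i\le p;\,1\le j\le n}$ have i.i.d.\ entries whose law is non-degenerate and does not depend on $n$. The sample correlation matrix is $\bfR=\Y\Y^\top$, where $\Y$ has the entries
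\begin{equation}\label{eq:Y}
Y_{ij}=\frac{X_{ij}}{\sqrt{X_{i1}^2+\cdots+X_{in}^2}}\,.
\end{equation}
If a row of $\X$ vanishes, we take the corresponding row of $\Y$ to be an independent uniformly distributed unit vector. This convention matters only on an event of probability at most $p\,\P(X_{11}=0)^n\to0$. We also put $\log0=-\infty$. The dimension $p=p_n$ satisfies
\begin{equation}\label{Cgamma}
p/n\to\gamma\in(0,1)\,,\qquad n\to\infty\,,\tag{$C_\gamma$}
\end{equation}
and our tail condition is
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}x^3\,\P(|X_{11}|>x)=0\,.
\end{equation}
If $\P(|X_{11}|>x)=L(x)x^{-\alpha}$ with $L$ slowly varying and $\alpha>3$, then \eqref{eq:tail} holds, because $L(x)=o(x^{\varepsilon})$ for every $\varepsilon>0$. The following theorem therefore contains \cite[Theorem 2.1]{HP}.

\begin{theorem}\label{thm:main}
Let $X_{11}$ be symmetric and suppose that \eqref{Cgamma} and \eqref{eq:tail} hold. Then
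\begin{equation}\label{eq:main}
\frac{\log\det\bfR-(p-n+\frac12)\log(1-\frac pn)+p-\frac pn}{\sqrt{-2\log(1-p/n)-2p/n}}\cid N(0,1)\,,\qquad n\to\infty\,.
\end{equation}
In particular, \eqref{eq:main} holds under \eqref{Cgamma} if $X_{11}$ is symmetric and regularly varying with index $\alpha\in(3,4)$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. It uses little of the structure \eqref{eq:Y}. Call a random vector in $\R^n$ \emph{admissible} if it has unit length and its law is invariant under permutations and sign changes of the coordinates. For symmetric $X_{11}$, the rows of $\Y$ are i.i.d.\ and admissible.

\begin{remark}
Under \eqref{Cgamma}, our proof gives \eqref{eq:main} for any $\Y$ with i.i.d.\ admissible rows such that $\E[Y_{11}^4]=o(n^{-3/2})$. In this class, $o$ cannot be replaced by $O$. Indeed, let each row be a uniformly chosen signed coordinate vector with probability $n^{-1/2}$, and uniform on the sphere otherwise. Then $\E[Y_{11}^4]\sim n^{-3/2}$, and about $\gamma\sqrt n$ rows are of the first kind. By the birthday problem, two of them are parallel with probability tending to $1-\e^{-\gamma^2/2}$, and in that case $\det\bfR=0$.
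\end{remark}

\section{Diagonal part: Variance bound}\label{sec:diag}

In this section $n\ge2$, the vector $\y=(Y_1,\ldots,Y_n)^\top$ is admissible, and $\delta\in(0,1)$ is fixed. The letter $C$ denotes constants that depend only on $\delta$ and may change from line to line. By sign invariance, a monomial in $Y_1,\ldots,Y_n$ has mean zero unless all its exponents are even. Following \cite{HP}, we write
\[
\beta_4=\E[Y_1^4]\,,\qquad \beta_{2,2}=\E[Y_1^2Y_2^2]\,.
\]
From $\sum_kY_k^2=1$ we get $\E[Y_1^2]=1/n$ and $n\beta_4+n(n-1)\beta_{2,2}=1$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:betas}
n^{-2}\le\beta_4\le1\,,\qquad \beta_{2,2}\le\beta_4\,,\qquad 0\le1-n^2\beta_{2,2}=n(\beta_4-\beta_{2,2})\le n\beta_4\,.
\end{equation}

Let $P=(p_{kl})$ be an orthogonal projection of $\R^n$ of rank $m$, so that $\tr P=m$ and $\sum_lp_{kl}^2=p_{kk}\in[0,1]$. We measure how far its diagonal is from being constant by
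\begin{equation}\label{eq:Delta}
\Delta(P)=\sum_{k=1}^n\Big(p_{kk}-\frac mn\Big)^2=\min_{c\in\R}\sum_{k=1}^n(p_{kk}-c)^2\le n\,.
\end{equation}
For $m\ge1$, we decompose
\begin{equation}\label{eq:Z}
Z:=\frac nm\|P\y\|^2-1=\frac nm(U+V)\,,
\end{equation}
where the diagonal and offdiagonal parts are
\begin{equation}\label{eq:UV}
U=\sum_{k=1}^n\Big(p_{kk}-\frac mn\Big)Y_k^2\,,\qquad V=\sum_{k\ne l}p_{kl}Y_kY_l\,.
\end{equation}
Finally, set $v_m=2(1/m-1/n)$ and note that $0\le v_m\le C/n$ for $\delta n\le m\le n$.

\begin{lemma}\label{lem:second}
Let $P$ be a nonrandom orthogonal projection of rank $m\ge\delta n$. Then
\[
\E[Z]=0\,,\qquad \E[U^2]\le\beta_4\Delta(P)\,,\qquad \big|\E[Z^2]-v_m\big|\le C\beta_4\big(\Delta(P)+1\big)\,.
\]
\end{lemma}

\begin{proof}
The coefficients of $U$ add up to zero, so $\E[U]=0$ and $\E[U^2]=(\beta_4-\beta_{2,2})\Delta(P)$. Sign invariance gives $\E[V]=\E[UV]=0$ and
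\[
\E[V^2]=2\beta_{2,2}\sum_{k\ne l}p_{kl}^2=2\beta_{2,2}\Big(m-\frac{m^2}n-\Delta(P)\Big)\,.
\]
Hence
\[
\E[Z^2]=n^2\beta_{2,2}\,v_m+\frac{n^2}{m^2}(\beta_4-3\beta_{2,2})\Delta(P)\,,
\]
and the last assertion follows from \eqref{eq:betas} and $v_m\le C/n$.
\end{proof}

The main result of this section improves the trivial bound $\Delta(P)\le n$ for the projections that occur in the method of perpendiculars. The vectors in it need not be linearly independent.

\begin{theorem}\label{thm:diag}
Let $\y_1,\y_2,\ldots$ be independent copies of $\y$. Let $P_i=(p_{i,kl})$ be the orthogonal projection onto $\{\y_1,\ldots,\y_i\}^\perp$, with $P_0$ the identity. Then
\[
\E[\Delta(P_i)]\le Cn^2\beta_4\,,\qquad 0\le i\le(1-\delta)n\,.
\]
\end{theorem}

\begin{proof}
Since $\Delta(P_0)=0$, we may assume $i\ge1$. We have
\[
P_{i-1}-P_i=\bfu\bfu^\top\,,\qquad \bfu=(u_1,\ldots,u_n)^\top=\frac{P_{i-1}\y_i}{\|P_{i-1}\y_i\|}\,,
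\]
where $\bfu=0$ if $P_{i-1}\y_i=0$. Thus deleting $\y_i$ changes $p_{i,kk}$ by $u_k^2$. As $P_i$ is a symmetric function of the i.i.d.\ vectors $\y_1,\ldots,\y_i$, the change caused by deleting any other $\y_j$ has the same law. The Efron--Stein inequality (Lemma~\ref{lem:ES}) therefore gives $\Var(p_{i,kk})\le i\,\E[u_k^4]$. By permutation invariance, $\E[p_{i,kk}]$ does not depend on $k$. Choosing this number as $c$ in \eqref{eq:Delta}, we get
\begin{equation}\label{eq:ES}
\E[\Delta(P_i)]\le\sum_{k=1}^n\Var(p_{i,kk})\le n\,\E\sum_{k=1}^nu_k^4\,.
\end{equation}

To bound the right-hand side, condition on $\y_1,\ldots,\y_{i-1}$; the remaining expectations are over $\y=\y_i$ only. Then $P=P_{i-1}$ is a fixed projection of rank $m\ge n-i\ge\delta n$. Define $Z$ by \eqref{eq:Z}. We always have $\sum_ku_k^4\le1$, and $\|P\y\|^2\ge\delta/2$ when $|Z|\le1/2$. Hence
\[
\E\sum_{k=1}^nu_k^4\le\P\big(|Z|>\tfrac12\big)+\frac4{\delta^2}\sum_{k=1}^n\E\big[(P\y)_k^4\big]\,.
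\]
By Lemma~\ref{lem:second}, $\Delta(P)\le n$ and $\beta_4\ge n^{-2}$,
\[
\P\big(|Z|>\tfrac12\big)\le4\,\E[Z^2]\le C(n^{-1}+n\beta_4)\le Cn\beta_4\,.
\]
By sign invariance and \eqref{eq:betas},
\[
\E\big[(P\y)_k^4\big]=\beta_4\sum_lp_{kl}^4+3\beta_{2,2}\sum_{l\ne r}p_{kl}^2p_{kr}^2\le3\beta_4\,p_{kk}^2\le3\beta_4\,.
\]
So $\E\sum_ku_k^4\le Cn\beta_4$ for all values of $\y_1,\ldots,\y_{i-1}$, and the theorem follows from \eqref{eq:ES}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}

From now on $\y_1,\ldots,\y_p$ are the rows of $\Y$, written as column vectors, and $\beta_4$ and $P_i$ are as in Section~\ref{sec:diag}. We put $\delta=(1-\gamma)/2$ and take $n$ so large that $p\le(1-\delta)n$. The tail condition is used only in the following lemma.

\begin{lemma}\label{lem:beta4}
Under \eqref{eq:tail}, we have $\beta_4=\E[Y_{11}^4]=o(n^{-3/2})$.
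\end{lemma}

\begin{proof}
Let $S=X_{11}^2+\cdots+X_{1n}^2$ and define $b>0$ by $\E[\exp(-X_{11}^2)]=\e^{-2b}$. Markov's inequality gives $\P(S<bn)\le\e^{bn}\E[\e^{-S}]=\e^{-bn}$. On the event $\{S\ge bn\}$ we have $Y_{11}^4\le\min\{1,X_{11}^4/(bn)^2\}$. Therefore
\[
\beta_4\le\e^{-bn}+\frac1{(bn)^2}\int_0^{\sqrt{bn}}4x^3\,\P(|X_{11}|>x)\,\mathrm dx\,,
\]
and the integral is $o(\sqrt n)$ by \eqref{eq:tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Gram--Schmidt orthogonalization gives
\[
\det\bfR=\prod_{i=0}^{p-1}\|P_i\y_{i+1}\|^2\,,
\]
where both sides vanish if the rows are linearly dependent. Define
\[
M_0=1\,,\qquad M_{i+1}=M_i\cdot\frac n{n-i}\|P_i\y_{i+1}\|^2\,,\qquad 0\le i\le p-1\,.
\]
Then
\begin{equation}\label{eq:logdet}
\log\det\bfR=\log M_p+c_n\,,\qquad c_n=\log\frac{n!}{(n-p)!\,n^p}\,.
\end{equation}

Fix $t\in\R$; from here on the constants $C$ may also depend on $t$. With $\ii=\sqrt{-1}$, let
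\[
h(x)=\e^{\ii t\log x}\quad(x>0)\,,\qquad h(0)=0\,,\qquad \lambda=\tfrac12h''(1)=-\tfrac12(t^2+\ii t)\,.
\]
Note that $|h|\le1$ and $h(xy)=h(x)h(y)$ for all $x,y\ge0$. The next proposition, whose proof is in Section~\ref{sec:step}, describes the contribution of one row.

\begin{proposition}\label{prop:step}
Let $\y$ be admissible and let $P$ be a nonrandom orthogonal projection of rank $m\ge\delta n$. Then
\[
\Big|\E\Big[h\Big(\frac nm\|P\y\|^2\Big)\Big]-\e^{\lambda v_m}\Big|\le C\big(\beta_4\Delta(P)+\beta_4^{3/4}\big)\,.
\]
\end{proposition}

Put $\varphi_i=\E[h(M_i)]$. Since $h$ is multiplicative,
\[
\varphi_{i+1}-\e^{\lambda v_{n-i}}\varphi_i=\E\Big[h(M_i)\Big\{h\Big(\frac n{n-i}\|P_i\y_{i+1}\|^2\Big)-\e^{\lambda v_{n-i}}\Big\}\Big]\,.
\]
Condition on $\y_1,\ldots,\y_i$. If $M_i=0$, then $h(M_i)=0$. If $M_i>0$, these vectors are linearly independent, so $P_i$ has rank $n-i$ and Proposition~\ref{prop:step} applies. With Theorem~\ref{thm:diag} we obtain, for $0\le i\le p-1$,
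\[
\big|\varphi_{i+1}-\e^{\lambda v_{n-i}}\varphi_i\big|\le C\big(\beta_4\E[\Delta(P_i)]+\beta_4^{3/4}\big)\le C\big(n^2\beta_4^2+\beta_4^{3/4}\big)\,.
\]
As $\varphi_0=1$ and $|\e^{\lambda v_{n-i}}|\le1$, iteration and Lemma~\ref{lem:beta4} give
\begin{equation}\label{eq:key}
\Big|\varphi_p-\exp\Big(\lambda\sum_{i=0}^{p-1}v_{n-i}\Big)\Big|\le C\big(n^3\beta_4^2+n\beta_4^{3/4}\big)\to0\,.
\end{equation}
The sum in \eqref{eq:key} is a Riemann sum, and
\[
\sum_{i=0}^{p-1}v_{n-i}\to2\int_0^\gamma\Big(\frac1{1-x}-1\Big)\mathrm dx=-2\log(1-\gamma)-2\gamma=:\sigma^2>0\,.
\]
We have thus shown that, for every $t\in\R$,
\[
\E\big[\e^{\ii t\log M_p};\,M_p>0\big]\to\exp\big(-\tfrac12\ii t\sigma^2-\tfrac12t^2\sigma^2\big)\,.
\]
The case $t=0$ says that $\P(M_p>0)\to1$. L\'evy's continuity theorem, applied to the law of $\log M_p$ given $M_p>0$, now yields
\begin{equation}\label{eq:limit}
\log M_p\cid N(-\sigma^2/2,\sigma^2)\,.
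\end{equation}

It remains to identify the centering. Let $\sigma_n>0$ be the denominator in \eqref{eq:main}, so that $\sigma_n\to\sigma$. Stirling's formula gives
\[
c_n=\big(p-n-\tfrac12\big)\log\big(1-\tfrac pn\big)-p+o(1)\,.
\]
By \eqref{eq:logdet}, the numerator in \eqref{eq:main} therefore equals $\log M_p+\sigma_n^2/2+o(1)$. The theorem follows from \eqref{eq:limit} and Slutsky's lemma. \qed

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:step}

For all $z\ge-1$,
\begin{equation}\label{eq:taylor}
\big|h(1+z)-1-\ii tz-\lambda z^2\big|\le C\min\{z^2,|z|^3\}\,.
\end{equation}
This is Taylor's theorem for $|z|\le1/2$, and it follows from $|h|\le1$ for $|z|>1/2$. Let $Z,U,V$ be as in \eqref{eq:Z} and \eqref{eq:UV}. Since $|Z|\le(2/\delta)\max\{|U|,|V|\}$, we have
\[
\min\{Z^2,|Z|^3\}\le C\big(U^2+|V|^3\big)\,.
\]
Lemma~\ref{lem:offdiag} gives $\E|V|^3\le(\E[V^4])^{3/4}\le C\beta_4^{3/4}$. Taking expectations in \eqref{eq:taylor} with $z=Z$ and using Lemma~\ref{lem:second}, we find
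\begin{align*}
\big|\E[h(1+Z)]-1-\lambda v_m\big|
&\le|\lambda|\,\big|\E[Z^2]-v_m\big|+C\big(\E[U^2]+\E|V|^3\big)\\
&\le C\big(\beta_4\Delta(P)+\beta_4+\beta_4^{3/4}\big)\,.
\end{align*}
The proposition follows, because $|\e^{\lambda v_m}-1-\lambda v_m|\le Cn^{-2}$ and $n^{-2}\le\beta_4\le\beta_4^{3/4}$. \qed

\appendix

\section{Offdiagonal part and the Efron--Stein inequality}

\begin{lemma}\label{lem:offdiag}
Let $n\ge2$, let $\y$ be admissible and let $P$ be a nonrandom orthogonal projection. Then $V=\sum_{k\ne l}p_{kl}Y_kY_l$ satisfies $\E[V^4]\le C\beta_4$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $w_{kl}=w_{lk}=p_{kl}Y_kY_l$ for $k\ne l$, $w_{kk}=0$ and $W=\sum_{k,l}w_{kl}^2$. We first show that $\E[V^4]\le C\,\E[W^2]$, which is a special case of Bonami's inequality \cite{bonami}. Expand $V^4$ and view each term as a multigraph with four edges and no loops. By sign invariance, the term has mean zero unless all degrees are even. In that case the edges split into cycles, which are either two cycles of length two or one of length four. Four edges can be ordered and oriented in at most $4!\cdot2^4$ ways, so
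\[
\E[V^4]\le C\,\E\sum_{k,l,r,s}\big(w_{kl}^2w_{rs}^2+|w_{kl}w_{lr}w_{rs}w_{sk}|\big)\le2C\,\E[W^2]\,.
\]
The last step uses $2|w_{kl}w_{lr}w_{rs}w_{sk}|\le w_{kl}^2w_{rs}^2+w_{lr}^2w_{sk}^2$.

Next, by the Cauchy--Schwarz inequality,
\[
W^2\le\Big(\sum_{k\ne l}p_{kl}^2Y_k^2\Big)\Big(\sum_{k\ne l}p_{kl}^2Y_k^2Y_l^4\Big)\,,
\]
and the first factor is at most $\sum_kp_{kk}Y_k^2\le1$. Since $\sum_{k,l}p_{kl}^2\le n$, we conclude that
\[
\E[W^2]\le n\,\E[Y_1^4Y_2^2]=\frac n{n-1}\,\E\big[Y_1^4(1-Y_1^2)\big]\le2\beta_4\,.\qedhere
\]
\end{proof}

The next lemma is a standard form of the Efron--Stein inequality; see \cite{ES} and \cite[Theorem 3.1]{BLM}. We recall the usual proof.

\begin{lemma}\label{lem:ES}
Let $F$ be a square integrable function of independent random vectors $\xi_1,\ldots,\xi_N$. For each $j$, let $F_j$ be a square integrable function of $(\xi_l)_{l\ne j}$. Then $\Var(F)\le\sum_{j=1}^N\E[(F-F_j)^2]$.
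\end{lemma}

\begin{proof}
The operators $D_j=\E[\,\cdot\mid\xi_1,\ldots,\xi_j]-\E[\,\cdot\mid\xi_1,\ldots,\xi_{j-1}]$ are orthogonal projections in $L^2$ with mutually orthogonal ranges, and $F-\E[F]=\sum_jD_jF$. Independence gives $D_jF_j=0$. Hence
\[
\Var(F)=\sum_{j=1}^N\E\big[(D_j(F-F_j))^2\big]\le\sum_{j=1}^N\E\big[(F-F_j)^2\big]\,.\qedhere
\]
\end{proof}

\end{document}
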